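\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Signaling with Private Monitoring over Long Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cisternas and Kolb construct linear Markov equilibria of Gaussian signaling games with private monitoring when the horizon is short relative to the prior precision. We study arbitrary horizons. In their leadership game with private values and no discounting, an equilibrium exists for all horizons and noise levels if and only if the slope of the follower's response to the leader's expected action is at most $\sqrt{47}-5$. With common values, we remove the horizon restriction on an explicit set of games with nonempty interior. The only obstruction lies at the initial date: if the receiver starts with a private signal of the type, however noisy, then every game of the class with concave sender payoffs has an equilibrium on every horizon.
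\end{abstract}

\section{Introduction}

A sender who cannot see the signals of her own actions must estimate what her receiver believes. Cisternas and Kolb (2020), henceforth CK, show that this problem is tractable when payoffs are quadratic and information is Gaussian. They construct \emph{linear Markov equilibria} (LME) in which the sender's second-order belief is a state variable.

Their existence theorems require the horizon $T$ to lie below a bound of order $1/\gamma^o$, where $\gamma^o$ is the prior variance of the sender's type. This limits how much the receiver can learn, and hence how important the second-order belief can become. We ask when the bound can be dropped.

\paragraph{Applications.} CK state their theorems for a leadership game. Their Theorem 1 treats a follower who matches the leader's expected action. We show that its conclusion holds for every horizon and discount rate. Their Theorem 2 treats a follower who puts weight $b$ on that action and weight $h$ on the state. Its conclusion does not extend to all horizons for all $(h,b)$. For $h=0$ and no discounting we find the exact dividing line, $b=\sqrt{47}-5$ (Theorem \ref{thm:private}). For $h\ne0$ we give explicit sufficient conditions (Theorem \ref{thm:common}).

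\paragraph{Existence of LME and technical contribution.} We measure time by the information the receiver has yet to acquire. On this clock, a date at which the signaling coefficient is infinite becomes a regular point of the equilibrium equations, and the resulting strategies are still square integrable. A degree argument then produces an LME unless a solution explodes in finite calendar time. When the sender's payoff is concave, this can happen only at the initial date, where the receiver's belief is common knowledge. Growth estimates at that date give conditions for existence in general games (Theorem \ref{thm:general}). An initial private signal removes the need for them (Theorem \ref{thm:signal}).

\paragraph{Related Literature.} The model, the belief states and the representation of the second-order belief are due to CK. They obtain arbitrary horizons in their applications when feedback is either perfect or absent. The published version, Cisternas and Kolb (2025), allows a forward-looking receiver, again with a horizon bound of order $1/\gamma^o$ for noisy feedback. Shooting backward from the terminal date under a priori bounds goes back, in this literature, to Bonatti, Cisternas and Toikka (2017). Our other tools are classical: Brouwer degree (Deimling, 1985), singular barriers in the manner of Keller (1957) and Osserman (1957), and time averages of Lotka--Volterra type (Hofbauer and Sigmund, 1998).

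\section{Application: Coordinated Adaptation}\label{sec:app}

A leader knows $\theta\sim\mathcal N(\mu,\gamma^o)$. Over $[0,T]$ she receives the flow payoff $-(a_t-\theta)^2-(a_t-\hat a_t)^2$, discounted at rate $r\ge0$. A myopic follower chooses
\[
\hat a_t=h\,\hat{\mathbb E}_t[\theta]+b\,\hat{\mathbb E}_t[a_t],\qquad h>-1,\quad b<2 .
\]
He privately observes her action with noise of volatility $\sigma_Y$, and his action is publicly observed with noise of volatility $\sigma_X$. In an LME (Definition \ref{def:lme}) the leader plays $\beta_0+\beta_1M+\beta_2L+\beta_3\theta$, where $M$ is her estimate of his belief and $L$ is the public belief. Her total weight on $\theta$ along the path of play is the \emph{signaling coefficient} $\alpha$.

We say that an LME \emph{always exists} if one exists for all $T,\gamma^o,\sigma_Y\in(0,\infty)$, $\sigma_X\in(0,\infty]$ and $\mu\in\mathbb R$.

\begin{theorem}[Existence of LME: private values]\label{thm:private}
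Let $h=0$.
\begin{itemize}
\item[(i)] If $r=0$, an LME always exists if and only if $b\le\sqrt{47}-5\approx1.856$. For each $b\in(\sqrt{47}-5,2)$ there is a constant $C$ such that no LME exists when $r=0$, $\sigma_X=b\sigma_Y/\sqrt{12}$ and $T>C\sigma_Y^2/\gamma^o$.
\item[(ii)] If $b\le1$, an LME always exists for every $r\ge0$.
\item[(iii)] If $b=1$, then for every $r\ge0$ an LME always exists with continuous coefficients, $\beta_0=0$, $\beta_1+\beta_2+\beta_3=1$ and $\alpha>0$.
\end{itemize}
\end{theorem}

Part (iii) is CK's Theorem 1 with no restriction on $T$ or $r$. Part (i) shows that the order $1/\gamma^o$ in their Theorem 2 cannot be improved for a follower who overreacts strongly enough.

\begin{theorem}[Existence of LME: common values]\label{thm:common}
Let $h\ne0$ and $r\ge0$. An LME always exists in each of the following cases:
\begin{itemize}
\item[(i)] $h+b=1$;
\item[(ii)] $-3-\sqrt{23}<b\le0$;
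\item[(iii)] $0<b<\sqrt{23}-3\approx1.796$, and either $h\le-b/2$ or $h>b/(8-4b)$.
\end{itemize}
\end{theorem}

Case (i) includes every follower who targets a weighted average of the state and the leader's action. Both theorems are proved in Appendix \ref{app:B} from the general analysis that follows.

\section{General Model}

\paragraph{Players, Actions and Payoffs.} The sender knows $\theta\sim\mathcal N(\mu,\gamma^o)$ and discounts at rate $r\ge0$. Up to a positive factor and a function of $\theta$, her flow payoff is
\[
U(a,\hat a,\theta)=-\tfrac12a^2+a(u_0+p\theta+k\hat a)-\tfrac12c\,\hat a^2+\hat a(u_1+e\theta).
\]
The receiver is myopic, with best reply $\hat a_t=\hat{\mathbb E}_t[h_0+h\theta+ba_t]$. In CK's notation, $(p,k,c,e,h,b)=(u_{a\theta},u_{a\hat a},-u_{\hat a\hat a},u_{\hat a\theta},\hat u_{\hat a\theta},\hat u_{\hat aa})$.

\begin{assu}\label{assu}
(i) $p>0$ and $p+kh>0$; (ii) $kb<1$; (iii) $\zeta:=c-k^2\ge0$.
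\end{assu}

Parts (i) and (ii) are CK's assumptions, after replacing $\theta$ by $-\theta$ if necessary. Part (iii) is additional and says that $U$ is concave in $(a,\hat a)$. The leadership game has $p=k=c=\frac12$ and $e=u_0=u_1=h_0=0$. We maintain Assumption \ref{assu} throughout, and set
\[
q:=1+\frac{\zeta b^2}{(1-kb)^2},\qquad d:=\frac{p+be}{1-kb},\qquad \nu:=\frac{pq}{d}\quad(\text{if }d>0).
\]

\paragraph{Information.} The signal $dX=\hat a\,dt+\sigma_XdZ^X$ is public. Only the receiver sees $dY=a\,dt+\sigma_YdZ^Y$. The two Brownian motions and $\theta$ are independent. Measuring time in units of $\sigma_Y^2$, we take $\sigma_Y=1$. Let $\rho:=\sigma_Y^2/\sigma_X^2\ge0$.

\paragraph{Strategies.} As in CK, a strategy is admissible if it is progressively measurable with respect to the player's information and square integrable in $(t,\text{state of nature})$.

\section{Equilibrium Analysis: Linear Markov Equilibria}\label{sec:analysis}

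\subsection{Belief States}

Let $\hat M_t=\hat{\mathbb E}_t[\theta]$ be the receiver's belief and $M_t=\mathbb E_t[\hat M_t]$ the sender's estimate of it. Suppose the receiver expects $a=\alpha_0+\alpha_2L+\alpha\theta$, with deterministic coefficients in $L^2[0,T]$. He then plays
\begin{equation}\label{receiver}
\hat a=\delta_0+\delta\hat M+\delta_2L,\qquad(\delta_0,\delta,\delta_2)=(h_0+b\alpha_0,\ h+b\alpha,\ b\alpha_2).
\end{equation}
Define $\gamma>0$ and $\chi\in[0,1)$ by
\begin{equation}\label{learning}
\dot\gamma=-\gamma^2\alpha^2,\qquad\dot\chi=\gamma\alpha^2(1-\chi)-\rho\gamma\chi^2\delta^2,
\end{equation}
with $(\gamma_0,\chi_0)=(\gamma^o,0)$ until Section \ref{sec:ext}. Put
\[
\Gamma=\frac{\gamma}{1-\chi},\qquad\kappa=\gamma\alpha,\qquad\omega=\gamma\alpha^2,\qquad\lambda=\rho\Gamma\chi\delta^2 .
\]
The public state solves $dL=\rho\Gamma\chi\delta\,[dX-(\delta_0+(\delta+\delta_2)L)dt]$ with $L_0=\mu$.

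\begin{lemma}[Beliefs; CK, Lemmas 1--3]\label{lem:beliefs}
The receiver's posterior variance is $\gamma$. Under any admissible strategy of the sender, her posterior variance for $\hat M$ is $\gamma\chi$, and
\begin{equation}\label{states}
\begin{aligned}
dM&=\kappa(a-\alpha_0-\alpha_2L-\alpha M)dt+\sqrt\rho\,\gamma\chi\delta\,dZ,\\
dL&=\lambda(M-L)dt+\sqrt\rho\,\Gamma\chi\delta\,dZ,
\end{aligned}
\end{equation}
where $Z$ is her innovation process. If she plays as expected, $M=\chi\theta+(1-\chi)L$.
\end{lemma}

\begin{definition}\label{def:lme}
An LME consists of \eqref{receiver} and a rule $a=\beta_0+\beta_1M+\beta_2L+\beta_3\theta$, with deterministic coefficients in $L^2[0,T]$, such that the rule is optimal for the sender from every $(t,\theta,M,L)$ and, almost everywhere,
\[
\alpha_0=\beta_0,\qquad\alpha_2=\beta_2+(1-\chi)\beta_1,\qquad\alpha=\beta_3+\chi\beta_1 .
\]
\end{definition}

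The strategies of an LME are admissible and form a Nash equilibrium in CK's sense. The definition includes the equilibria they construct, whose coefficients are continuous.

\subsection{The Boundary-Value Problem}

Let $s=\log(\gamma_t/\gamma_T)$. This \emph{information time} runs backward, from $s=0$ at date $T$ to some $s=S$ at date $0$. Primes denote $d/ds$. The unknowns are $\chi$ and four rescaled shadow values $N,F,K,H$. In terms of them, define
\begin{gather*}
x=\frac{1-kb\chi-N}{p+kh\chi},\qquad g=b+hx,\qquad\ell=\rho\chi g^2,\qquad\tilde r=\frac{r\,x^2\exp(S-s)}{\gamma_0},\\
\hat B=\frac{g-bF}{1-kb},\qquad B=k\hat B-F .
\end{gather*}
The equations are
\begin{equation}\label{sys}
\begin{aligned}
\chi'&=-(1-\chi)+\chi\ell,\\
N'&=-\tilde rN+g(k-cg\chi+ex)+\ell(H-2\chi F-N),\\
F'&=-(1+\tilde r)F+g(kF+\zeta\hat B)+\ell(K-F),\\
K'&=-(1+\tilde r)K+F^2+\zeta\hat B^2,\\
H'&=-\tilde rH+x(pB+e\hat B),
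\end{aligned}
\qquad\quad N=F=K=H=0\text{ at }s=0 .
\end{equation}
The boundary-value problem (BVP) is to find $S>0$ and a solution on $[0,S]$, with $\chi\in[0,1)$, such that
\begin{equation}\label{bc}
\chi(S)=\chi_0,\qquad\int_0^Sx^2\exp(S-s)\,ds=\gamma_0T .
\end{equation}

\begin{lemma}[Reduction]\label{lem:bvp}
An LME exists if and only if the BVP has a solution. In that case $\alpha=1/x$ and $\alpha_2=(1-\chi)B/x$. The coefficients are continuous except at the finitely many dates where $x=0$.\footnote{We derive \eqref{sys} directly from the model. Its terminal values agree with the general formulas in Section 4.2 of CK. The terminal value of $\beta_2$ displayed in their proof of Theorem 2 agrees with those formulas when $b=1$, but not in general.}
\end{lemma}

Since $N=1-px-kg\chi$, the first two equations of \eqref{sys} give
\begin{equation}\label{xeq}
(p+kh\chi)x'=\tilde r(1-px-kg\chi)+g[(cg-k)\chi-ex]+\ell(1-px-2kg\chi+\phi),
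\end{equation}
where $\phi:=2\chi F-H$.

\begin{remark}[Poles]
Unbounded coefficients cannot be avoided. In the leadership game with $h=r=\rho=0$ and $0<b<1$, we have $\chi=1-\exp(s-S)$, $x'=-b(1-b)\chi$ and $0<x(0)\le2$. A long horizon forces $S$ to be large, so $x$ crosses zero. At the corresponding date $t_0$, $\alpha$ has a square-integrable pole of order $|t-t_0|^{-1/3}$.
\end{remark}

\subsection{Existence of Linear Markov Equilibria}

Call a solution of \eqref{sys} \emph{singular} if its maximal forward interval is $[0,s^*)$ with $s^*<\infty$, while $\chi\in[0,1]$ and $\int_0^{s^*}x^2<\infty$. Such a solution explodes in finite calendar time. For it, write
\[
\tau=s^*-s,\qquad R(s)=1+\int_0^sF .
\]

\begin{lemma}[Continuation]\label{lem:degree}
If there is no LME, then there is a singular solution that is a locally uniform limit of solutions of BVPs with horizons in $(0,T]$. If $\chi_0>0$, this solution has $\inf\chi>0$.
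\end{lemma}

\begin{lemma}[Explosions occur only at $\chi=0$]\label{lem:sing}
A singular solution has $F,K\ge0$ and $\int_0^{s^*}\ell R=\infty$. Moreover $\chi>0$ on $[0,s^*)$, and as $s\to s^*$ we have $F\to\infty$, $R\to\infty$ and $\chi/\tau\to1$.
\end{lemma}

As $F$ explodes it tends to push $x$ up. This reduces signaling and stretches calendar time. The next lemma gives a condition under which the stretching is infinite.

\begin{lemma}[Growth]\label{lem:growth}
If $h\ne0$ and $pq<8d$, no singular solution has $x\to+\infty$.
\end{lemma}

\begin{theorem}[Existence of LME: general payoffs]\label{thm:general}
For every $r\ge0$, an LME always exists under each of the following conditions:
\begin{itemize}
\item[(a)] $h(h+pb)>0$, $bd/h<4$ and $pq<8d$;
\item[(b)] $h=0$ and $q\le2$;
\item[(c)] $k(p+kh)-c(h+pb)+e(1-kb)=0$;
\item[(d)] $\zeta(h+pb)=0$.
\end{itemize}
If $\sigma_X=\infty$, an LME exists on every horizon without any of these conditions.
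\end{theorem}

Condition (a) is open in the payoff parameters. Condition (c) says that, in the static complete-information equilibrium, the sender's marginal payoff from the receiver's action does not depend on $\theta$.

\section{Extension: A Privately Informed Receiver}\label{sec:ext}

Suppose that before play the receiver privately observes $\theta$ plus independent centered Gaussian noise of precision $\varepsilon>0$. The only change is that
\[
\gamma_0=(1/\gamma^o+\varepsilon)^{-1},\qquad\chi_0=\varepsilon\gamma_0\in(0,1).
\]
Indeed, $M_0=\chi_0\theta+(1-\chi_0)\mu$, and the variance of $\hat M_0$ given $\theta$ is $\gamma_0\chi_0$. The lemmas above are proved for these initial values as well.

\begin{theorem}[Existence of LME: initial private signal]\label{thm:signal}
For every game satisfying Assumption \ref{assu}, every $r\ge0$ and every $\varepsilon>0$, an LME always exists.
\end{theorem}

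\begin{proof}
Otherwise Lemma \ref{lem:degree} gives a singular solution with $\inf\chi>0$, contrary to Lemma \ref{lem:sing}.
\end{proof}

By Theorem \ref{thm:private}(i), the statement is false for $\varepsilon=0$.

\section{Conclusion}

With concave sender payoffs, an LME can fail to exist only when the receiver's initial belief is common knowledge. For CK's undiscounted private-value leadership game we have characterized the follower responses for which this can happen.

With common values the conditions are only sufficient. We do not know whether the constant $8$ in Lemma \ref{lem:growth} is optimal. Nor do we settle the region $-b/2<h\le b/(8-4b)$, $b>0$, apart from the lines $h=0$ and $h+b=1$. Discounting with $h=0$ and $b>1$ is also open, as is uniqueness.

\appendix

\section{Proofs for Section \ref{sec:analysis}}\label{app:A}

Throughout, $C$ denotes a positive constant that may change from line to line. Along a singular solution, $O_1$ denotes a function integrable on $[0,s^*)$. Integrating factors built from such functions are bounded and have positive limits.

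\paragraph{Proof of Lemma \ref{lem:beliefs}.} We check that CK's derivation covers $L^2$ coefficients and $\chi_0\ge0$. The Kalman--Bucy theorem (Liptser and Shiryaev, 1977, Theorem 10.3) holds when the drift coefficients of the state are integrable and its volatility and the observation coefficients are square integrable. Known terms can be subtracted from states and observations.

The receiver's filter is $d\hat M=\kappa[dY-(\alpha_0+\alpha_2L+\alpha\hat M)dt]$, with variance $\gamma$. The sender's filter for $\hat M$ has variance $v$ solving $\dot v=-2\omega v+\kappa^2-\rho\delta^2v^2$. By \eqref{learning}, $v=\gamma\chi$, which gives \eqref{states}. On path, $\Delta=M-\chi\theta-(1-\chi)L$ solves $\dot\Delta=-(\omega+(1-\chi)\lambda)\Delta$ with $\Delta_0=0$. \qed

\paragraph{Proof of Lemma \ref{lem:bvp}.}
\textbf{Step 1:} \emph{The sender's problem.} Fix $(\alpha_0,\alpha_2,\alpha)\in L^2$. Her expected flow payoff is $U(a,\delta_0+\delta M+\delta_2L,\theta)$ plus a term independent of her play. Also
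\[
U=-\tfrac12(a-u_0-p\theta-k\hat a)^2-\tfrac12\zeta\hat a^2+\text{terms affine in $\hat a$ and free of $a$}.
\]
Take the expression in parentheses as the control. The Hessian $\mathsf V$ of the value function $V$ in $(M,L)$ must solve
\[
-\dot{\mathsf V}=-r\mathsf V+\mathsf A^{\top}\mathsf V+\mathsf V\mathsf A+\kappa^2\mathsf V\mathsf e\mathsf e^{\top}\mathsf V-\zeta\mathsf d\mathsf d^{\top},\qquad\mathsf V_T=0,
\]
where $\mathsf e=(1,0)^\top$, $\mathsf d=(\delta,\delta_2)^\top$, and the drift matrix $\mathsf A$ is integrable. Since $\zeta\ge0$, $\mathsf V$ is negative semidefinite. It is bounded below by the solution of the equation without the quadratic term. So it exists on $[0,T]$.

The other coefficients of $V$ solve linear equations with integrable coefficients. Completing the square gives an a.e.\ unique optimal affine rule with $L^2$ coefficients. This rule and the gradient of $V$ are unchanged if the noise is deleted from \eqref{states}.

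\textbf{Step 2:} \emph{Adjoint equations.} The noiseless problem is concave, so Pontryagin's conditions are necessary and sufficient. With $\pi=V_M$ and $\psi=V_M+V_L$, they are $\kappa\pi=-U_a$, $\pi_T=\psi_T=0$ and
\[
\dot\pi=(r+\omega+\lambda)\pi-\lambda\psi-\delta U_{\hat a},\qquad
\dot\psi=r\psi+\kappa(\alpha+\alpha_2)\pi-(\delta+\delta_2)U_{\hat a}.
\]
The conjectured play preserves the plane $M=\chi\theta+(1-\chi)L$. On it $\dot L=\eta(\theta-L)$ with $\eta=\lambda\chi$, and these paths fill the plane at every date. Hence the optimal rule restricts to the conjectured play if and only if the conditions hold along these paths for some $\pi=\pi_0+\pi_1\theta+\pi_2L$ and $\psi=\psi_0+\psi_1\theta+\psi_2L$.

Put $\hat\alpha_2=(1-\chi)\delta+\delta_2$, $w_1=k\alpha-c\chi\delta+e$ and $w_2=k\alpha_2-c\hat\alpha_2$. Matching the coefficients of $\theta$ and $L$ gives
\begin{equation}\label{foc}
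\kappa\pi_1=\alpha-p-k\chi\delta,\qquad\kappa\pi_2=\alpha_2-k\hat\alpha_2,
\end{equation}
and, for $i=1,2$,
\begin{equation}\label{adj}
\begin{aligned}
\dot\pi_i&=(r+\omega+\lambda)\pi_i-\lambda\psi_i-\delta w_i+(-1)^i\eta\pi_2,\\
\dot\psi_i&=r\psi_i+\kappa(\alpha+\alpha_2)\pi_i-(\delta+\delta_2)w_i+(-1)^i\eta\psi_2 .
\end{aligned}
\end{equation}
The constant terms give $(1-kb)\alpha_0=u_0+kh_0+\kappa\pi_0$ and a linear system for $(\pi_0,\psi_0)$ with integrable coefficients. It is always solvable, with $\alpha_0\in L^2$. Moreover $\alpha_0=0$ if $u_0=u_1=h_0=0$.

\textbf{Step 3:} \emph{Change of variables.} Let $J=\psi_2-\chi\pi_2$ and $I=\psi_1-\chi(\pi_1+\pi_2)$. From \eqref{foc}, \eqref{adj} and $\dot\chi=(1-\chi)(\omega-\eta)$,
\[
\dot J=(r+2\eta)J+\alpha_2^2-2k\alpha_2\hat\alpha_2+c\hat\alpha_2^2,\qquad
\dot I=(r+\eta)I-p\alpha_2-e\hat\alpha_2 .
\]
Make the invertible substitution
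\[
N=\gamma\pi_1,\qquad F=-\Gamma\pi_2,\qquad K=-\Gamma^2J/\gamma,\qquad H=\Gamma I .
\]
The first equation in \eqref{foc} becomes $\alpha(1-kb\chi-N)=p+kh\chi>0$. So $\alpha=1/x\ne0$ a.e., and $\delta=\alpha g$. The second becomes $(\alpha_2,\hat\alpha_2)=\alpha(1-\chi)(B,\hat B)$. Using $\dot\gamma=-\omega\gamma$, $\dot\Gamma=-\eta\Gamma$ and $(1-\chi)\lambda=\omega\ell$, we obtain
\begin{align*}
\dot N&=rN-\omega[g(k-cg\chi+ex)+\ell(H-2\chi F-N)],\\
\dot F&=rF-\omega[-F+g(kF+\zeta\hat B)+\ell(K-F)],\\
\dot K&=rK-\omega[-K+F^2+\zeta\hat B^2],\\
\dot H&=rH-\omega x(pB+e\hat B).
\end{align*}
Since $\dot s=-\omega<0$ a.e., the time change and its inverse are absolutely continuous. This gives \eqref{sys} and \eqref{bc}.

Conversely, take a solution of the BVP. The function $x$ is real analytic and $x(0)>0$, so it has finitely many zeros. Set $\gamma=\gamma_0\exp(s-S)$ and $t(s)=T-\int_0^sx^2/\gamma$. Then $t$ is a homeomorphism onto $[0,T]$, and $\int\alpha^2dt=\int ds/\gamma<\infty$. Likewise $\alpha_2\in L^2$. Reversing the steps gives an LME. \qed

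\paragraph{Proof of Lemma \ref{lem:degree}.} Let $\mathcal I\supset[0,1]$ be an open interval on which $p+kh\chi$ and $1-kb\chi$ are positive. Let $\Omega$ be the open set of $(S,\bar\chi)\in\mathbb R\times\mathcal I$ for which the solution of \eqref{sys} with $\chi(0)=\bar\chi$ exists between $0$ and $S$, with $\chi\in\mathcal I$. On $\Omega$ define the smooth map
\[
\Phi(S,\bar\chi)=\Big(\gamma_0^{-1}\int_0^Sx^2\exp(S-s)\,ds,\ \chi(S)\Big),
\]
and let $\mathcal Z=\Phi^{-1}([0,T]\times\{\chi_0\})$. Since $x(0)>0$, the first component of $\Phi$ has the sign of $S$. Following the $\chi$-equation from $s=S$ down to $0$ shows that $\chi\in[0,1)$ for every point of $\mathcal Z$.

\textbf{Step 1:} \emph{$\mathcal Z$ is bounded.} While $|N|,|F|,|K|,|H|\le1$, each of these variables $z$ satisfies $|z'+\tilde rz|\le C$. As $\tilde r\ge0$, they are at most $Cs$ in absolute value. So there are $s_0,x_0>0$, uniform on $\mathcal Z$, with $x\ge x_0$ for $s\le\min\{s_0,S\}$. If $S\ge s_0$, then $x_0^2s_0\exp(S-s_0)\le\gamma_0T$. Thus $S$ is bounded.

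\textbf{Step 2:} \emph{$\mathcal Z$ is not compact.} The only preimage of $(0,\chi_0)$ is $(0,\chi_0)$, where the Jacobian determinant is $x(0)^2/\gamma_0>0$. Suppose $\mathcal Z$ were compact, and take a bounded open neighborhood of it with closure in $\Omega$. By homotopy invariance, the Brouwer degree of $\Phi$ on this neighborhood would be $1$ at $(T,\chi_0)$. Lemma \ref{lem:bvp} would then give an LME.

\textbf{Step 3:} \emph{The limit.} Some sequence in $\mathcal Z$ therefore converges to a point $(S,\bar\chi)\notin\Omega$, with $\bar\chi\in[0,1]$. The corresponding solution has a maximal interval $[0,s^*)$ with $s^*\le S$. By continuous dependence it is a locally uniform limit of the solutions along the sequence. Hence $\chi\in[0,1]$ and $\int_0^{s^*}x^2\le\gamma_0T$.

Finally, on $\mathcal Z$ we have $\chi'\le\rho g^2\chi$, so $\chi\ge\chi_0\exp(-\rho\int_0^Sg^2)\ge\chi_0/C$. \qed

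\paragraph{Proof of Lemma \ref{lem:sing}.} The functions $x^2$, $g^2$, $\ell$ and $\tilde r$ are integrable, so $\chi$ has a limit $\chi^*$. The system has the form
\begin{equation}\label{form}
\begin{aligned}
F'&=O_1F+\frac{\zeta g^2}{1-kb}+\ell K,&\qquad K'&=O_1K+F^2+\zeta\hat B^2,\\
H'&=-\tilde rH-d\,xF+O_1,&\qquad -N'&=O_1N+O_1+\ell\phi .
\end{aligned}
\end{equation}
Variation of constants gives $K\ge0$, $F\ge0$, and $F(s_1)\le CF(s)$ for $s_1\le s$. Therefore $K\le C(1+\int_0^sF^2)\le C(1+FR)$, and
\begin{equation}\label{gron}
F(s)\le C\Big(1+\int_0^s\ell RF\Big).
\end{equation}
If $F$ were bounded, then $K$, $H$ and $N$ would be bounded in turn. All variables would converge and the solution would extend past $s^*$. So $F$ is unbounded, and hence $F\to\infty$. Gronwall's inequality in \eqref{gron} gives $\int\ell R=\infty$, so $R\to\infty$.

For any $s_1<s$,
\[
|H(s)|\le C\Big(1+\int_0^{s_1}|x|F+F(s)\int_{s_1}^{s^*}|x|\Big),
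\]
so $H=o(F)$. Suppose that $\chi^*>0$. Then $\phi\ge\chi^*F$ eventually, and the $N$-equation gives
\[
\int_0^s\ell F\le C(1+|N(s)|)\le C(1+|x(s)|).
\]
By \eqref{gron}, $R'=F\le CR(1+|x|)$. So $R$ is bounded, a contradiction.

Hence $\chi^*=0$ and $\chi(s)=\int_s^{s^*}\exp(-\int_s^{s_1}(1+\ell))\,ds_1$. This is positive and asymptotic to $\tau$. \qed

\medskip
We record a consequence. Since $(\tau^2R/2)'=\tau^2F/2-\tau R$,
\begin{equation}\label{parts}
\int_0^s\tau R\le C+\frac12\int_0^s\tau^2F .
\end{equation}
As $\ell\le C\tau g^2$, Lemma \ref{lem:sing} implies:
\begin{equation}\label{nobdd}
\text{no singular solution has both $g$ bounded and }\int_0^{s^*}\tau^2F<\infty .
\end{equation}

\paragraph{Proof of Lemma \ref{lem:growth}.} Suppose that $x\to+\infty$. We have $d>0$ and $0<\nu<8$. Also $\rho>0$ by Lemma \ref{lem:sing}. All statements below hold for $s$ near $s^*$.

\textbf{Step 1:} \emph{Leading terms.} By \eqref{form}, $-H\to\infty$ and $K\ge C^{-1}\int_0^sF^2\to\infty$. So $F^2/K^2$ is integrable, and so is $|g|F/K\le g^2+F^2/K^2$. Moreover $\chi'\ge-1$, and $2\chi F$ and $-H$ lie in $[0,\phi]$. Hence \eqref{xeq} and \eqref{form} give
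\begin{align*}
x'&=\frac{\ell\phi}{p+kh\chi}+O_1x,&\phi'&\ge(d\,x-2)F+O_1\phi,\\
F'&=\ell K+O_1F,&K'&=qF^2+O_1K,
\end{align*}
with $\ell\sim\rho h^2\tau x^2$. Remove the $O_1$ terms by integrating factors that tend to $1$. Then multiply $\phi$, $F$ and $K$ by $\rho h^2/p$, $\rho h^2q$ and $\rho^2h^4q$, respectively. Keeping the same letters,
\[
x'\sim\tau x^2\phi,\qquad\phi'\ge(1/\nu+o(1))\,xF,\qquad F'\sim\tau x^2K,\qquad K'\sim F^2 .
\]

\textbf{Step 2:} \emph{Two rates.} Now $x$ is increasing and square integrable, so $\tau x^2\to0$. Hence $F'\le K$ and $(F^3)'\le C(K^2)'$. This gives $K'\le CK^{4/3}$. Since $K\to\infty$ at $s^*$, it follows that $K\ge\tau^{-3}/C$.

Put $\xi=-\log\tau$, $W=\tau^2x\phi$ and $P=\tau F^2/K$. Then $d\log x/d\xi\sim W$ and $d\log K/d\xi\sim P$. So the running averages in $\xi$ satisfy
\begin{equation}\label{avg}
\limsup\overline W\le\tfrac12,\qquad\liminf\overline P\ge3 .
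\end{equation}

\textbf{Step 3:} \emph{Contradiction.} With $\Pi=\tau^3x^2F>0$,
\begin{align*}
dW/d\xi&\ge-2W+(1+o(1))W^2+(1/\nu+o(1))\Pi,\\
dP/d\xi&=-P-(1+o(1))P^2+(2+o(1))\Pi .
\end{align*}
Choose $j$ with $\frac1{16}<j<\frac1{2\nu}$. In the derivative of $W-jP$, the coefficient of $\Pi$ is eventually positive. Use $W^2\ge W-\frac14$ and $P^2\ge6P-9$. For each small $\epsilon>0$, eventually
\[
\frac d{d\xi}(W-jP)\ge-(1+\epsilon)W-\frac14+(7-6\epsilon)jP-9j .
\]
By \eqref{avg}, $\liminf(W-jP)/\xi\ge12j-\frac34>0$. So $W\to\infty$, contrary to \eqref{avg}. \qed

\paragraph{Proof of Theorem \ref{thm:general}.} In each case we exclude the singular solution supplied by Lemma \ref{lem:degree}. If $\rho=0$, then $\ell\equiv0$, which contradicts Lemma \ref{lem:sing}. So let $\rho>0$.

We first note that $g(0)=(h+pb)/(p+kh\chi(0))$. Multiplying \eqref{xeq} by $h$ gives
\[
(p+kh\chi)g'=\tilde r(h+pb)+g\cdot(\text{a continuous function}).
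\]
Hence \emph{$g$ always has the sign of $h+pb$}, and vanishes identically if $h+pb=0$.

\emph{Case (d).} If $g\equiv0$ or $\zeta=0$, then $F=K=0$ solves the equations for $F$ and $K$. This contradicts $F\to\infty$.

\emph{Case (b).} Here $g=b$, and
\begin{align*}
K'&=-(1+\tilde r)K+F^2+(q-1)(1-F)^2,\\
F'&=(1-kb)[(q-1)(1-F)-F]-\tilde rF+\ell(K-F).
\end{align*}
While $0\le F\le1$ we have $F^2+(q-1)(1-F)^2\le1$, so $K\le1$. Then $F'<0$ at $F=1$. Thus $F<1$ along every solution with $\chi\ge0$, and no solution is singular.

\emph{Case (c).} In any LME, \eqref{foc} gives
\[
(1-kb)(\alpha+\alpha_2)=p+kh+\kappa(\pi_1+\pi_2).
\]
Condition (c) then gives $(1-kb)(w_1+w_2)=(k-cb)\kappa(\pi_1+\pi_2)$. By \eqref{adj}, the pair $(\pi_1+\pi_2,\psi_1+\psi_2)$ solves a homogeneous linear system with integrable coefficients and zero terminal value. So it vanishes, and
\begin{equation}\label{aligned}
N=(1-\chi)F,\qquad\alpha+\alpha_2=\frac{p+kh}{1-kb}.
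\end{equation}
The first identity passes to the singular limit. Since $\chi\to0$, it gives $F\le C(1+|x|)$ near $s^*$. So $R$ is bounded, a contradiction.

\emph{Case (a).} Here $z:=g/h=x+b/h$ is positive. Let $x_-=\max\{b/h,0\}$, so that $x>-x_-$ and $d\,x_-<4$. By \eqref{form},
\begin{equation}\label{philow}
\phi\ge2\chi F-d\,x_-R-C .
\end{equation}
Equation \eqref{xeq} reads $(p+kh\chi)z'=\tilde r(h+pb)/h+O_1z+O_1z^2+\ell\phi$. The first term on the right is nonnegative, and $\ell=\rho h^2\chi z^2$. Divide by $z^2$ and use an integrating factor $E>0$ to get
\begin{equation}\label{recip}
(E/z)'\le O_1-G\tau\phi,
\end{equation}
where $G>0$ has a finite positive limit. As $E/z>0$, the integrals $\int_0^sG\tau\phi$ are bounded above. By \eqref{philow}, \eqref{parts}, $\chi\sim\tau$ and $2>d\,x_-/2$, it follows that $\int_0^{s^*}\tau^2F<\infty$.

By \eqref{parts} and \eqref{philow}, the negative part of $\tau\phi$ is now integrable. So \eqref{recip} shows that $1/z$ converges. A positive limit would contradict \eqref{nobdd}. Hence $x\to+\infty$, which contradicts Lemma \ref{lem:growth}. \qed

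\section{Proofs for Section \ref{sec:app}}\label{app:B}

In the leadership game,
\[
q=1+\frac{b^2}{(2-b)^2},\qquad d=\frac1{2-b},\qquad\nu=\frac{2-2b+b^2}{2-b},\qquad B=\frac{g-2F}{2-b}.
\]
Thus $q\le2$ if and only if $b\le1$, and $\nu<8$ if and only if $|b+3|<\sqrt{23}$. Condition (c) reduces to $h+b=1$.

\subsection{Proof of Theorem \ref{thm:common}}

Part (i) is case (c) of Theorem \ref{thm:general}. Cases (a) and (d) give part (iii). They also give part (ii), unless $b<0$ and $h<-b/2$.

In that remaining case, take a singular solution. We have $g<0$, so $-B\ge2F/(2-b)$. While $x\ge0$, the $H$-equation gives
\[
\phi\ge2\chi F+C^{-1}\int_0^sxF\ge0 .
\]
At a first zero of $x$, the right side of \eqref{xeq} would be $\frac12b(b-1)\chi+\ell(1-b\chi+\phi)>0$, which is impossible. So $x>0$.

Since $\phi\ge0$, the $N$-equation in \eqref{form} shows that $x$ has a limit in $[0,\infty]$, and that $\int\ell\phi<\infty$ if the limit is finite. If it is finite and positive, then $\phi\ge R/C-C$, contrary to $\int\ell R=\infty$. If it is zero, then $\ell\sim\rho b^2\tau$ and $\int\tau^2F<\infty$, contrary to \eqref{nobdd}. An infinite limit contradicts Lemma \ref{lem:growth}. Lemma \ref{lem:degree} now gives an LME. \qed

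\subsection{Proof of Theorem \ref{thm:private}}

Part (ii) is case (b) of Theorem \ref{thm:general}. For $b=1$, \eqref{aligned} and $F<1$ give
\[
x=2-\chi-2(1-\chi)F>0,\qquad\beta_1+\beta_2+\beta_3=\alpha+\alpha_2=1 .
\]
Also $\beta_0=\alpha_0=0$. With Lemma \ref{lem:bvp}, this proves (iii).

It remains to prove (i) for $1<b<2$, $r=0$ and $\rho>0$. Here $\nu>1$, and $\nu\le12$ exactly when $b\le\sqrt{47}-5$. Set
\[
m=\frac b{2-b},\qquad u=qF-m^2,\qquad v=qK-m^2,\qquad\Sigma=2-2H,\qquad y=b-2F .
\]
Then $q=1+m^2$, $\nu=q/(1+m)<m$ and $B=y/(2-b)=-(u+\nu-1)/\nu$. Equations \eqref{sys} and \eqref{xeq} give
\begin{align}
u'&=-\nu u+\ell(v-u),& v'&=u^2-v,\label{uv}\\
x'&=b(b-1)\chi+\ell(\Sigma-x-2\chi y),&\Sigma'&=-xB,\label{xS}
\end{align}
with $u(0)=v(0)=-m^2$, $x(0)=2-b\chi(0)$ and $\Sigma(0)=2$. Also
\[
y'=-\nu y-b(b-1)-2\ell(K-F),\qquad y(0)=b .
\]

\medskip\noindent\textbf{Step 1:} \emph{If $\chi\in[0,1]$, then $x>0$ and $\Sigma\ge0$. Once $y\le0$, it stays so.}

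Consider the initial interval on which $y>0$, that is, $u<1-\nu$. There
\[
(v-u)'=-(1+\ell)(v-u)+u(u+\nu-1)\ge-(1+\ell)(v-u),
\]
so $K\ge F$. Hence $y\le b$, and
\[
y'\le-\nu y-b(b-1)=-bB-(b-1)(b-y)\le-bB .
\]
The variable $w=x+\chi y$ starts at $2$ and satisfies
\[
w'=-(1-\chi+\nu\chi)y+\ell[\Sigma-w-2\chi(K-F)].
\]
As long as $x>0$, we get $\Sigma\le2$, then $w\le2$, and then $x\le2$. Therefore $\Sigma'\ge-2B\ge2y'/b$, so $\Sigma\ge2y/b\ge y$. It follows that
\begin{align*}
(w-y)'&=(\nu-1)(1-\chi)y+b(b-1)+\ell[\Sigma-w+2(1-\chi)(K-F)]\\
&\ge-\ell(w-y).
\end{align*}
Thus $x\ge w-y\ge(2-b)\exp(-\int_0^s\ell)$, and $x$ does not reach zero on this interval or at its end.

If the interval ends, it does so with $v\ge u=1-\nu$. The quadrant $u,v\ge1-\nu$ is invariant under \eqref{uv}, so $y\le0$ afterwards. There \eqref{xS} gives
\begin{equation}\label{coop}
x'\ge\ell(\Sigma-x),\qquad\Sigma'=x(u+\nu-1)/\nu,
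\end{equation}
which preserves $x>0$ and $\Sigma\ge0$.

\medskip\noindent\textbf{Step 2:} \emph{A second-order equation.}

Let $\tau$ be the information time to the point where $\chi=0$. This is $s^*-s$ for a singular solution and $S-s$ for a solution of the BVP. Put $\epsilon=\rho b^2$. In both cases $\ell=\epsilon\chi$, where $\chi$ is the increasing function of $\tau$ defined by $\chi_\tau=1-\chi-\epsilon\chi^2$ and $\chi|_{\tau=0}=0$. Eliminating $v$ from \eqref{uv} gives
\begin{equation}\label{second}
u_{\tau\tau}-a_1u_\tau+a_0u=\ell u^2,
\end{equation}
with $a_1=1+\nu+\ell+\chi_\tau/\chi$ and $a_0=\nu+\ell+\nu\chi_\tau/\chi$. For a constant $C_0$ and all $\tau>0$,
\[
|a_1-1/\tau|\le C_0,\qquad0\le a_0\le C_0(1+1/\tau),\qquad\epsilon\tau(1-C_0\tau)\le\ell\le\epsilon\tau .
\]

\medskip\noindent\textbf{Step 3:} \emph{Existence for $\nu\le12$.}

Take a singular solution, so that $u\to\infty$ as $\tau\to0$. Let $A=15/\epsilon$. Choose $A_1$ so large that $7A_1>3C_0A$, $A/A_1<s^*$ and $u\ge0$ on $(0,A/A_1]$. For small $\iota>0$ put $\sigma=\tau+\iota$ and $f=A\sigma^{-3}-A_1\sigma^{-2}$. For $\tau>0$ and $\sigma\le A/A_1$, $f$ is nonnegative and decreasing, and
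\[
f_{\tau\tau}-a_1f_\tau\ge15A\sigma^{-5}-(8A_1+3C_0A)\sigma^{-4}>15A\sigma^{-5}-15A_1\sigma^{-4}\ge\ell f^2 .
\]
On the same interval $u_{\tau\tau}-a_1u_\tau\le\ell u^2$. So $f-u$ has no positive interior maximum. It is nonpositive at the right end and tends to $-\infty$ at the left end. Letting $\iota\to0$,
\[
u\ge A\tau^{-3}-A_1\tau^{-2}.
\]

For small $\tau$, \eqref{coop} now gives $x'\ge\ell(\Sigma-x)$ and $\Sigma'\ge xu/12$, with $x,\Sigma>0$. This linear system is cooperative. Recall that a prime is $-d/d\tau$, and set
\[
\underline x=\tau^{-1/2}(1+D\tau),\qquad\underline\Sigma=\tau^{-5/2}/(2\epsilon).
\]
For $D$ large and then $\tau$ small,
\begin{align*}
\underline x'&=\tfrac12\tau^{-3/2}-\tfrac D2\tau^{-1/2}\le\ell(\underline\Sigma-\underline x),\\
\underline\Sigma'&=\tfrac5{4\epsilon}\tau^{-7/2}\le\tfrac5{4\epsilon}\tau^{-7/2}(1+D\tau)(1-A_1\tau/A)\le\underline x\,u/12 .
\end{align*}
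So a small positive multiple of $(\underline x,\underline\Sigma)$ stays below $(x,\Sigma)$ as $\tau\to0$. Then $x\ge\tau^{-1/2}/C$, contrary to $\int x^2<\infty$. By Lemma \ref{lem:degree}, an LME exists.

\medskip\noindent\textbf{Step 4:} \emph{For each $A>15/\epsilon$ there is $A_2$, independent of $S$, such that every solution of the BVP satisfies}
\begin{equation}\label{upper}
u\le A\tau^{-3}+A_2\quad\text{on }(0,S].
\end{equation}

The difference $u-A\tau^{-3}-A_2$ is negative at $\tau=S$ and near $\tau=0$. At a positive interior maximum, \eqref{second} gives
\[
u(\ell u-a_0)\le15A\tau^{-5}+3C_0A\tau^{-4}.
\]
For small $\tau$, $u>A\tau^{-3}$ makes the left side at least $\epsilon A^2\tau^{-5}-C\tau^{-4}$. So the inequality fails for $\tau\le\tau_1$, where $\tau_1$ is independent of $S$ and $A_2$. For $\tau\ge\tau_1$, $\ell$ is bounded away from zero, while $a_0$ and the right side are bounded. So it fails there too if $A_2$ is large.

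\medskip\noindent\textbf{Step 5:} \emph{If $\nu>12$ and $\epsilon=12$, then $S$ is bounded over all solutions of BVPs.}

Here $\chi\to\frac14$ and $\ell\to3$ as $\tau\to\infty$. Suppose $S\to\infty$ along a sequence of solutions. By \eqref{upper} and continuous dependence, the solution of \eqref{uv} with $\ell\equiv3$ would have $u$ bounded above. We show that it does not. It satisfies
\[
u''+(\nu+4)u'=3u^2-(\nu+3)u,\qquad u(0)=-m^2,\quad u'(0)=\nu m^2,
\]
with $12<\nu<m$. Let $z=u'+(\nu+4)u$, so $z(0)=-4m^2$ and $z'=3u^2-(\nu+3)u$.

While $u\le-1$, $u'$ stays positive and $z'\ge3$. So $u$ reaches $-1$ in finite time. The energy $\frac12u'^2+\frac12(\nu+3)u^2-u^3$ decreases, which gives
\[
u'^2\le\nu^2m^4+(\nu+3)m^4+2m^6\le4m^6 .
\]
Hence $z'\ge(u^3)'/(2m^3)$ on this stretch. At $u=-1$,
\[
z\ge-4m^2+\frac{m^6-1}{2m^3}\ge2m^2-1 .
\]

Let $u^*=(\nu+3)/3$. While $-1\le u\le u^*$ and $u'\ge m^2/2$, we have $z'\ge-(\nu+3)^2/12\ge-u'$. So $z\ge2m^2-2-u$, and
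\[
u'\ge2m^2-2-(\nu+5)u^*\ge m^2 .
\]
Thus $u$ passes $u^*$ with $u'>0$. Beyond $u^*$, $u'$ stays positive and $z'=3u(u-u^*)$ is positive and increasing. If $u$ were bounded, the solution would be global with $z\to\infty$. Then $u'\to\infty$, which is absurd.

\medskip\noindent\textbf{Step 6:} \emph{Nonexistence for $\nu>12$ and $\epsilon=12$.}

Since $15/\nu<\frac54$, we can choose $\vartheta\in(0,\frac12)$, $A>15/\epsilon$ and $A_3$ with
\[
\frac A{\nu(\vartheta+2)}<A_3<\frac\vartheta\epsilon .
\]
By Step 1, \eqref{xS}, \eqref{upper} and the bound on $S$, every solution of a BVP satisfies
\[
x'\le\epsilon\tau\Sigma+C/\tau,\qquad\Sigma'\le(A\tau^{-3}/\nu+C)\,x,
\]
with a uniform constant $C$. For some small $\tau_1$ and all large $D$, the pair $(D\tau^{-\vartheta},DA_3\tau^{-\vartheta-2})$ is a supersolution of this cooperative system on $(0,\tau_1]$.

The values of $x$ and $\Sigma$ at $\tau=S$ are at most $2$. By Gronwall's inequality, both are uniformly bounded for $\min\{\tau_1,S\}\le\tau\le S$. Taking $D$ large, we get $x\le C\tau^{-\vartheta}$ on $(0,S]$, uniformly. By \eqref{bc},
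\[
\gamma^oT=\int_0^Sx^2\exp(\tau)\,d\tau\le C .
\]
So, by Lemma \ref{lem:bvp}, no LME exists for larger $T$. In the original units, $\epsilon=12$ means $\sigma_X=b\sigma_Y/\sqrt{12}$, and the bound is $T\le C\sigma_Y^2/\gamma^o$. \qed

\end{document}
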